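\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cq}{\mathcal{Q}}
\allowdisplaybreaks

\keywords{prescribed Q-curvature, complete metric, Bonnet--Myers theorem, total Q-curvature.}
\subjclass{Primary: 53C18, Secondary: 35J30, 35B53.}

\begin{document}
\title[The Bonnet--Myers obstruction for Q-curvature]{The Bonnet--Myers obstruction for Q-curvature on $\mathbb{R}^n$ without finite total Q-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
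M.~Li proved that a complete conformal metric on $\mr^n$, $n$ even, with finite total Q-curvature cannot satisfy $Q\geq 1$ near infinity. We show that the finiteness assumption can be removed exactly when $n=2$ or $4$ divides $n$. In dimensions $6,10,14,\dots$ we construct complete conformal metrics with $Q\geq 1$ everywhere. We also replace the lower bound $1$ by a sharp integral condition, which is satisfied for instance by $(\log|x|)^{-2}$.
\end{abstract}
\maketitle

\section{Introduction}

A conformal metric $g=e^{2u}|dx|^2$ on the plane has Gaussian curvature $f$ when $-\Delta u=fe^{2u}$. If $g$ is required to be complete, two classical theorems restrict $f$. The Bonnet--Myers theorem excludes $f\geq1$. The second restriction concerns the total curvature.

\begin{theorem}[Cohn-Vossen \cite{CV}, Huber \cite{Hu}]\label{thm:CV}
If $g=e^{2u}|dx|^2$ is complete on $\mr^2$ and $K_g^-e^{2u}\in L^1(\mr^2)$, then $K_ge^{2u}\in L^1(\mr^2)$ and $\int_{\mr^2}K_ge^{2u}\ud x\leq2\pi$.
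\end{theorem}

Let now $n=2m$ be any even dimension. The Q-curvature of a smooth metric $g=e^{2u}|dx|^2$ on $\mr^n$ is defined by
\begin{equation}\label{eq:Q}
(-\Delta)^mu=Q_ge^{nu},
\end{equation}
and $g$ has \emph{finite total Q-curvature} if $Q_ge^{nu}\in L^1(\mr^n)$. In that case we write
$$\beta(g)=c_n\int_{\mr^n}Q_ge^{nu}\ud x,\qquad c_n=\frac{2}{(n-1)!\,|\ms^n|}.$$
Chang, Qing and Yang \cite{CQY}, Fang \cite{Fa} and Ndiaye and Xiao \cite{NX} proved the inequality $\beta(g)\leq1$ for complete metrics which have finite total Q-curvature and non-negative scalar curvature near infinity. An analogue of the Bonnet--Myers theorem was found by M.~Li.

\begin{theorem}[{Li \cite[Theorem 1.4]{Li26}}]\label{thm:Li}
Let $n\geq2$ be even. No complete conformal metric on $\mr^n$ with finite total Q-curvature satisfies $Q_g\geq1$ near infinity.
\end{theorem}

The classical theorem needs no integrability assumption, so one would like to remove it here. The results known to us replace it by a condition on the scalar curvature $R_g$. Chang, Hang and Yang \cite{CHY} treated domains of $\ms^4$, assuming positive lower bounds for $Q_g$ and $R_g$ and bounds for $R_g$ and $\nabla R_g$. As noted in \cite{JLW}, Theorem \ref{thm:Li} and the work of Li, Wei and Xu \cite{LWX} exclude complete conformal metrics on $\mr^4$ with $Q_g\geq1$ and $R_g\geq0$. Recently Jiang, Li and Wang \cite{JLW} proved that any complete four-manifold with $Q_g\geq6k^2$ and $R_g\geq-12k$, $k>0$, is compact or Einstein with $\mathrm{Ric}_g=-3kg$.

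We stay in the conformal class of $\mr^n$, but we assume nothing about the scalar curvature or the total Q-curvature. The answer then depends on $n$ modulo $4$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ be even. There is a complete conformal metric on $\mr^n$ with $Q_g\geq1$ near infinity if and only if $n\in\{6,10,14,\dots\}$.
\end{theorem}

Both directions follow from more precise statements. The first is a counterpart of Theorem \ref{thm:CV} in which finiteness of the total Q-curvature is a conclusion. Normal metrics are defined in \eqref{eq:normal} below.

\begin{theorem}\label{thm:finite}
Let $4\mid n$, and let $g=e^{2u}|dx|^2$ be a complete metric on $\mr^n$ with
\begin{equation}\label{eq:lower}
Q_g(x)\geq c|x|^{-\sigma}\quad\text{for }|x|\gg1,
\end{equation}
where $c>0$ and $\sigma\geq0$. If $n\geq8$, assume also that $\sigma<\frac{n-4}{n-2}$. Then $g$ has finite total Q-curvature, $g$ is normal, and $\beta(g)\leq1$.
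\end{theorem}

A second obstruction of Li \cite[Theorem 1.5]{Li26} says that a positive function with $x\cdot\nabla f\geq-\frac n2f$ is not the Q-curvature of a complete conformal metric with finite total Q-curvature. By the existence theorem of Li and Ma \cite{LM}, the constant $\frac n2$ is optimal. In dimension four this obstruction also becomes unconditional.

\begin{corollary}\label{cor:four}
If $f$ is smooth and positive on $\mr^4$ and $x\cdot\nabla f\geq-2f$, then $f$ is not the Q-curvature of any complete conformal metric on $\mr^4$.
\end{corollary}

Next we weaken the lower bound in Theorem \ref{thm:Li}.

\begin{theorem}\label{thm:rate}
Let $n\geq2$ be even, let $f$ be smooth on $\mr^n$, and put $q(r)=\min_{|x|=r}f(x)$. Suppose that $q(r)\geq cr^{-1/2}$ for some $c>0$ and all large $r$, and that
\begin{equation}\label{eq:integral}
\int_1^\infty q(r)\,\frac{\log r}{r}\ud r=+\infty.
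\end{equation}
\begin{enumerate}
\item There is no complete conformal metric on $\mr^n$ with finite total Q-curvature and $Q_g=f$.
\item If $n=2$ or $4\mid n$, there is no complete conformal metric on $\mr^n$ with $Q_g=f$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem applies when $f\geq c(\log|x|)^{-2}(\log\log|x|)^{-1}$ near infinity. Condition \eqref{eq:integral} is sharp: whenever the integral converges for a positive continuous $q$, some complete conformal metric with finite total Q-curvature has $Q_g(x)\geq q(|x|)$ near infinity (Proposition \ref{prop:sharp}). The bound $q\geq cr^{-1/2}$ is auxiliary. In part (1), and in part (2) for $n=2,4$, any power of $r$ would do.
\end{remark}

In the remaining dimensions, Theorem \ref{thm:Li} is false without the finiteness assumption.

\begin{theorem}\label{thm:example}
Let $n\geq6$, $n\equiv2\pmod4$, and let $R_0>0$. There is a smooth complete conformal metric $g$ on $\mr^n$ which equals the round metric $4(1+|x|^2)^{-2}|dx|^2$ for $|x|\leq R_0$ and satisfies
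$$Q_g\geq(n-1)!\ \text{ on }\mr^n,\qquad Q_g(x)\to+\infty\ \text{ as }|x|\to\infty.$$
\end{theorem}

Let us describe the proofs. When $m$ is even, \eqref{eq:lower} forces polynomial growth of the volume. If the total Q-curvature were infinite, we could subtract from $u$ a logarithmic potential of large mass. The remainder cannot be superharmonic, by completeness. It therefore grows quickly in mean, and a sublevel set estimate produces rays of finite length. When $m\geq3$ is odd, the product $\ms^2\times\mathbb{H}^{n-2}$ has positive Q-curvature and is conformal to the complement of a subspace of codimension three. We use this model to surround the point at infinity by infinitely many walls of width at least one.

The parity of $m$ has appeared before in the study of \eqref{eq:Q}, in the constructions of metrics with constant Q-curvature and large finite volume by Martinazzi \cite{Ma13} and Huang and Ye \cite{HY}. Those metrics are incomplete by Theorem \ref{thm:Li}.

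Section \ref{sec:estimates} contains the estimates. Theorem \ref{thm:finite}, Corollary \ref{cor:four} and Theorem \ref{thm:rate} are proved in Section \ref{sec:proofs}. Section \ref{sec:sharp} shows that \eqref{eq:integral} is sharp and proves Theorems \ref{thm:example} and \ref{thm:main}.

\section{Integral estimates and sublevel sets}\label{sec:estimates}

We write $B_R$ for the open Euclidean ball of radius $R$ about the origin, $\bar v(r)$ for the mean of $v$ over $\partial B_r$, and
$$M_v(R)=\frac1{|B_R|}\int_{B_R}|v|\ud x.$$
The letters $c$ and $C$ denote positive constants that may change from one occurrence to the next. The fundamental solution $\Gamma_k$ of $(-\Delta)^k$ is a positive multiple of $|x|^{2k-n}$ for $1\leq k<m$, and $\Gamma_m=c_n\log\frac1{|x|}$. We have $-\Delta\Gamma_k=\Gamma_{k-1}$.

Integrating the radial Laplacian $j\geq1$ times and using l'H\^opital's rule, we get the following fact. For smooth $v$ and $b\in[-\infty,+\infty]$,
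\begin{equation}\label{eq:hopital}
\overline{\Delta^jv}(r)\to b\quad\Longrightarrow\quad r^{-2j}\,\bar v(r)\to\frac{b}{\Delta^j|x|^{2j}}\qquad(r\to\infty).
\end{equation}
Here $\Delta^j|x|^{2j}$ is a positive constant.

A metric with finite total Q-curvature is \emph{normal} if
\begin{equation}\label{eq:normal}
u(x)=c_n\int_{\mr^n}\log\frac{|y|}{|x-y|}\,Q_g(y)e^{nu(y)}\ud y+\text{const}.
\end{equation}
We use the following result of Li.

\begin{theorem}[{\cite[Theorem 1.1]{Li24}}]\label{thm:entropy}
Let $n\geq2$ be even and let $g=e^{2u}|dx|^2$ be a complete metric on $\mr^n$ with finite total Q-curvature. If
$$\tau(g):=\limsup_{R\to\infty}\frac{\log\int_{B_R}e^{nu}\ud x}{\log|B_R|}<\infty,$$
then $g$ is normal and $\tau(g)=1-\beta(g)$. In particular $\beta(g)\leq1$.
\end{theorem}

Our first lemma is a variant of Yau's $L^2$ Liouville theorem \cite{Yau}, with the cut-off functions taken from a different metric.

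\begin{lemma}\label{lem:liouville}
Let $u_1,v$ be smooth on $\mr^n$, with $e^{2u_1}\in L^1(\mr^n)$ and $\Delta v\leq0$. If $g=e^{2(u_1+v)}|dx|^2$ is complete, then $v$ is constant.
\end{lemma}

\begin{proof}
The function $h=e^{-v}$ is positive and subharmonic. Hence $\int\zeta^2|\nabla h|^2\leq4\int h^2|\nabla\zeta|^2$ for every compactly supported Lipschitz function $\zeta$. Take
$$\zeta_j=\min\{1,(2-d_g(0,\cdot)/j)^+\}.$$
It has compact support because $g$ is complete, and its Euclidean gradient satisfies $|\nabla\zeta_j|\leq e^{u_1+v}/j$ almost everywhere. Thus
$$\int_{\mr^n}\zeta_j^2|\nabla h|^2\ud x\leq\frac4{j^2}\int_{\mr^n}e^{2u_1}\ud x\to0.$$
Since $\zeta_j\uparrow1$, we get $\nabla h=0$.
\end{proof}

The next lemma uses spherical averages, in the tradition of \cite{Lin,WX}, and the test function method of \cite{MP}. It does not require completeness.

\begin{lemma}\label{lem:growth}
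Let $4\mid n$ and suppose that \eqref{eq:lower} holds for some $\sigma\geq0$. Then, for $R\geq2$,
$$\int_{B_R}e^{nu}\ud x\leq CR^{n-2+\sigma},\qquad M_{u^+}(R)\leq C\log R.$$
\end{lemma}

\begin{proof}
Put $F(r)=\int_{B_r}Q_ge^{nu}\ud x$, which is increasing for large $r$. We claim that $F(R)\leq CR^{n-2}$. We may assume that $F(r)\to+\infty$. Since $m$ is even, $z=\overline{\Delta^{m-1}u}$ satisfies
$$|\ms^{n-1}|\,r^{n-1}z'(r)=F(r),$$
so $z$ is eventually increasing.

Suppose that $z\to+\infty$, and let $U(x)=\bar u(|x|)$. By \eqref{eq:hopital}, $U\geq|x|^2$ for large $|x|$. Jensen's inequality then gives
$$\Delta^mU\geq c|x|^{-\sigma}e^{nU}\geq U^2\quad\text{for }|x|\gg1.$$
Let $\zeta$ be a fixed non-trivial cut-off function, $0\leq\zeta\leq1$, translated so that its support lies far from the origin. Since $|\Delta^m\zeta^{2n}|\leq C\zeta^n$,
$$\int U^2\zeta^{2n}\leq\int U\Delta^m\zeta^{2n}\leq C\Big(\int U^2\zeta^{2n}\Big)^{1/2},$$
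with $C$ independent of the translation. This contradicts $U\to+\infty$.

Hence $z$ is bounded, and $R^{2-n}F(R)\leq C(z(2R)-z(R))\leq C$ for large $R$. This proves the claim. The first estimate now follows from \eqref{eq:lower}. The second follows from Jensen's inequality, which gives $\exp(nM_{u^+}(R))\leq1+|B_R|^{-1}\int_{B_R}e^{nu}\ud x$.
\end{proof}

Fix a smooth, radially non-increasing function $\eta$ with $\eta=1$ on $B_{1/4}$ and support in $B_{1/2}$. Set $\eta_R=\eta(\cdot/R)$.

\begin{lemma}\label{lem:local}
Let $1\leq k\leq m$, and let $D$ be a homogeneous differential operator with constant coefficients of order $j$, where $1\leq j\leq2k-1$. For smooth $v$, $R>0$ and $|x|\leq R/2$,
$$\Big|Dv(x)-\big((\eta_R\,D\Gamma_k)*(-\Delta)^kv\big)(x)\Big|\leq CR^{-j}M_v(R),$$
where $C$ depends only on $n$, $k$ and $D$.
\end{lemma}

\begin{proof}
The function $D\Gamma_k$ is locally integrable and homogeneous of degree $2k-n-j$. Hence
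$$(-\Delta)^k(\eta_R\,D\Gamma_k)=D\delta_0+R^{-n-j}E(\cdot/R)$$
for a fixed $E\in C_c^\infty(B_{1/2})$. Convolve this identity with $v$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $k$ be even with $2\leq k\leq m$, and put $d=2k-2$. Suppose that $v$ is smooth on $\mr^n$, $\psi:=\Delta^kv\geq0$, and $M_{v^+}(R)=o(R^2)$ as $R\to\infty$. Then $H:=-\Delta^{k-1}v$ is non-negative and superharmonic, $H\geq\Gamma_1*\psi$, and
\begin{equation}\label{eq:derivatives}
|\nabla^dv|\leq CH,\qquad|\nabla^{d+1}v(x)|\leq C\int_{\mr^n}\frac{\psi(y)}{|x-y|^{n-1}}\ud y,
\end{equation}
where $C=C(n,k)$.
\end{lemma}

\begin{proof}
Since $-\Delta H=\psi\geq0$, the mean $\bar H(r)$ decreases to some $a\in[-\infty,\infty)$. By \eqref{eq:hopital},
$$R^{-d}|B_R|^{-1}\int_{B_R}v\ud x\to-\kappa a$$
for a constant $\kappa=\kappa(n,k)>0$. The assumption on $v^+$ forces $a\geq0$. Since $|v|=2v^+-v$, it also gives
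\begin{equation}\label{eq:Mlimit}
R^{-d}M_v(R)\to\kappa a.
\end{equation}

Apply Lemma \ref{lem:local} with $D=-\Delta^{k-1}$, for which $D\Gamma_k=\Gamma_1$, and let $R\to\infty$. By monotone convergence, $\Gamma_1*\psi$ is finite and $|H-\Gamma_1*\psi|\leq Ca$. The difference $H-\Gamma_1*\psi$ is harmonic, hence constant. The mean of $|x-y|^{2-n}$ over $|x|=r$ is $\max\{r,|y|\}^{2-n}$, so the spherical means of $\Gamma_1*\psi$ tend to $0$ by dominated convergence. Therefore
$$H=a+\Gamma_1*\psi.$$

Now apply Lemma \ref{lem:local} with $D=\partial^\alpha$ and let $R\to\infty$. For $|\alpha|=d$ we have $|\partial^\alpha\Gamma_k|\leq C\Gamma_1$, and \eqref{eq:Mlimit} gives $|\partial^\alpha v|\leq C(\Gamma_1*\psi+a)=CH$. For $|\alpha|=d+1$ we have $|\partial^\alpha\Gamma_k|\leq C|x|^{1-n}$, and the error term tends to $0$.
\end{proof}

We need the one-dimensional sublevel set estimate of van der Corput type (see \cite{CCW}). If $j\geq1$ and $h$ is smooth on an interval $I$ with $|h^{(j)}|\geq\lambda>0$, then
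\begin{equation}\label{eq:vdc}
|\{t\in I:|h(t)|\leq L\}|\leq C_j(L/\lambda)^{1/j}.
\end{equation}
Indeed, if this set has measure greater than $s$, it contains $j+1$ points at mutual distance at least $s/(2j+1)$. The divided difference of $h$ at these points equals $h^{(j)}(\xi)/j!$ for some $\xi\in I$, and its absolute value is at most $C_jLs^{-j}$.

The following lemma is the main estimate of this section. The exponent $1/d$ is what matters in the application.

\begin{lemma}\label{lem:sublevel}
Let $v$ be as in Lemma \ref{lem:structure}. For all $L>0$ and all $R>0$ with $M_v(R)>0$,
$$|\{x\in B_R:|v(x)|\leq L\}|\leq CR^n\Big(\frac{L}{M_v(R)}\Big)^{1/d},\qquad C=C(n,k).$$
\end{lemma}

\begin{proof}
The hypotheses are preserved by dilations and by multiplication with positive constants. So we may take $R=1$ and $\|v\|_{W^{d+1,1}(B_1)}=1$. Then $M_v(1)\leq C$, and it suffices to bound the measure by $CL^{1/d}$.

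\emph{Step 1: $J(x):=\sum_{j=0}^d|\nabla^jv(x)|\geq c$ for every $x\in B_1$.} Fix $x\in B_1$. We have $H(x)\leq CJ(x)$. By \eqref{eq:derivatives} and the superharmonicity of $H$,
\begin{equation}\label{eq:spheres}
\int_{\ms^{n-1}}|\nabla^dv(x+t\theta)|\ud\theta\leq CH(x)\leq CJ(x)\quad\text{for all }t>0.
\end{equation}
For $j<d$ and $0\leq s\leq2$, Taylor's formula gives
$$|\nabla^jv(x+s\theta)|\leq CJ(x)+C\int_0^2|\nabla^dv(x+t\theta)|\ud t.$$
Integrating in polar coordinates about $x$ and using \eqref{eq:spheres}, we get $\|v\|_{W^{d,1}(B_1)}\leq CJ(x)$. Moreover, for $y\neq x$,
$$\int_{B_1}|z-y|^{1-n}\ud z\leq C(1+|y|)^{2-n}\leq C|x-y|^{2-n}.$$
The second bound in \eqref{eq:derivatives} therefore yields
$$\|\nabla^{d+1}v\|_{L^1(B_1)}\leq C(\Gamma_1*\psi)(x)\leq CH(x)\leq CJ(x).$$
Thus $1\leq CJ(x)$.

\emph{Step 2.} Choose a finite set $\mathcal E$ of unit vectors on which no non-zero homogeneous polynomial of degree at most $d$ vanishes identically. Then $|\nabla^jv|\leq C\max_{e\in\mathcal E}|\partial_e^jv|$ for $1\leq j\leq d$. By Step 1 there is $\lambda=\lambda(n,k)\in(0,1)$ such that, for $L\leq\lambda$, the set $\{x\in B_1:|v|\leq L\}$ is covered by the sets
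$$E_{e,j}=\{x\in B_1:|v|\leq L,\ |\partial_e^jv|\geq2\lambda\},\qquad e\in\mathcal E,\ 1\leq j\leq d.$$
For $L>\lambda$ there is nothing to prove, so let $L\leq\lambda$.

Let $I$ be a chord of $B_1$ parallel to $e$, and let $h=v|_I$. Consider the components of $\{|h^{(j)}|>\lambda\}$ which meet $\{|h^{(j)}|\geq2\lambda\}$. Unless such a component is all of $I$, the variation of $h^{(j)}$ on it is at least $\lambda$. So there are at most $1+\lambda^{-1}\int_I|h^{(j+1)}|$ of them. Applying \eqref{eq:vdc} on each one gives
$$|E_{e,j}\cap I|\leq C\Big(1+\int_I|\partial_e^{j+1}v|\Big)L^{1/d}.$$
Integrating over all chords parallel to $e$, we obtain $|E_{e,j}|\leq CL^{1/d}$.
\end{proof}

The last lemma concerns spherical means of normal solutions.

\begin{lemma}\label{lem:mean}
Let $n\geq2$ be even, let $g=e^{2u}|dx|^2$ be normal, and suppose that $Q_g\geq0$ near infinity. Then, for large $r$,
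$$r\bar u'(r)\geq-\beta(g)+\frac{c_n}2\int_{|y|>r}Q_ge^{nu}\ud y-\frac Cr.$$
\end{lemma}

\begin{proof}
Fix a unit vector $e$. For $s\geq0$, $s\neq1$, put
$$\omega(s)=\frac1{|\ms^{n-1}|}\int_{\ms^{n-1}}\frac{\theta\cdot(\theta-se)}{|\theta-se|^2}\ud\theta=\frac12+\frac{1-s^2}{2|\ms^{n-1}|}\int_{\ms^{n-1}}\frac{\ud\theta}{|\theta-se|^2}.$$
Then $\omega(|y|/r)$ is the result of applying $r\partial_r$ to the mean of $\log|x-y|$ over $|x|=r$. As $\log|x-y|$ is subharmonic, $\omega\geq0$. The second expression shows that $\omega(s)+\omega(1/s)=1$, so $\omega\leq1$. It also shows that $\omega(s)\leq\frac12$ for $s>1$, and that $1-\omega(s)\leq Cs$ for $s\leq\frac12$.

Since $\omega$ is bounded, \eqref{eq:normal} and Fubini's theorem give
$$r\bar u'(r)=-\beta(g)+c_n\int_{\mr^n}\big(1-\omega(|y|/r)\big)Q_ge^{nu}\ud y.$$
Choose $R_1$ with $Q_g\geq0$ outside $B_{R_1}$, and let $r\geq2R_1$. The integral over $B_{R_1}$ is $O(1/r)$. The integral over $B_r\setminus B_{R_1}$ is non-negative. On $|y|>r$ we have $1-\omega\geq\frac12$.
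\end{proof}

\section{Proofs of the obstructions}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:finite}.}
Put $\varphi=Q_ge^{nu}$. It is enough to prove that $\varphi\in L^1(\mr^n)$. Indeed, $\tau(g)$ is finite by Lemma \ref{lem:growth}, so the other assertions then follow from Theorem \ref{thm:entropy}. Suppose that $\varphi\notin L^1$. Since $\varphi>0$ near infinity, $\int_{B_R}\varphi\to+\infty$.

\emph{Step 1: removing a potential.} Choose $\chi\in C_c^\infty(\mr^n)$ with $0\leq\chi\leq1$ and $\chi=1$ on a ball so large that
$$(1-\chi)\varphi\geq0,\qquad b:=c_n\int_{\mr^n}\chi\varphi\ud x>\frac n2.$$
Put $u_1=\Gamma_m*(\chi\varphi)$ and $v=u-u_1$. Then $u_1=-b\log|x|+O(1)$ at infinity, so $e^{2u_1}\in L^1(\mr^n)$. Since $m$ is even,
$$\Delta^mv=(1-\chi)\varphi\geq0,$$
and $v$ is not constant. By Lemma \ref{lem:growth}, $M_{v^+}(R)=O(\log R)$.

Let $k$ be the least positive even integer such that $\Delta^kv\geq0$ on $\mr^n$. Then $k\leq m$, and Lemmas \ref{lem:structure} and \ref{lem:sublevel} apply to $v$ with $d=2k-2$. If $k=2$, Lemma \ref{lem:structure} says that $\Delta v\leq0$, which contradicts Lemma \ref{lem:liouville}. This completes the proof for $n=4$. From now on $n\geq8$ and $k\geq4$, so that $d\in\{6,10,\dots,n-2\}$.

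\emph{Step 2: growth of $v$.} By the minimality of $k$, there is a point $x_0$ with $\Delta^{k-2}v(x_0)<0$. Apply Lemma \ref{lem:local} at $x_0$ with $D=\Delta^{k-2}$. Here $D\Gamma_k=\Gamma_2>0$, so the convolution term is non-negative. Thus $\Delta^{k-2}v(x_0)\geq-CR^{4-2k}M_v(R)$, which gives
\begin{equation}\label{eq:Mlower}
M_v(R)\geq cR^{d-2}\quad\text{for large }R.
\end{equation}

Let $A_R=B_{R/2}\setminus B_{R/4}$. For large $R$ we have $\chi=0$ on $A_R$, and so
$$\int_{A_R}\varphi\ud x\leq\int\eta_{2R}\,\Delta^mv\ud x=\int v\,\Delta^m\eta_{2R}\ud x\leq CM_v(R).$$
Together with \eqref{eq:lower}, this yields
\begin{equation}\label{eq:volann}
\int_{A_R}e^{nu}\ud x\leq CR^\sigma M_v(R).
\end{equation}

\emph{Step 3: lengths of rays.} We estimate $\int_{A_R}e^u|x|^{1-n}\ud x$ for large $R$ by splitting $A_R$ into three sets. The set where $u<-2\log R$ contributes at most $CR^{-1}$. On the set where $u>0$ we have $e^u\leq e^{nu}$, so by Lemma \ref{lem:growth} this set contributes at most $CR^{\sigma-1}$. Note that $\sigma<1$.

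On the remaining set $S$ we have $|v|\leq|u|+|u_1|\leq C\log R$. H\"older's inequality, \eqref{eq:volann} and Lemma \ref{lem:sublevel} give
\begin{align*}
\int_Se^u|x|^{1-n}\ud x&\leq CR^{1-n}\big(R^\sigma M_v(R)\big)^{\frac1n}\Big(R^n\Big(\frac{\log R}{M_v(R)}\Big)^{\frac1d}\Big)^{\frac{n-1}n}\\
&\leq CR^{\frac\sigma n}M_v(R)^{-\frac{n-1-d}{nd}}\log R.
\end{align*}
Since $d<n-1$, \eqref{eq:Mlower} bounds the last expression by $CR^{-\varepsilon}\log R$, where
$$n\varepsilon=\frac{(d-2)(n-1-d)}d-\sigma.$$
The fraction equals $\frac{n-4}{n-2}$ if $d=n-2$, and it is at least $\frac{10}3$ if $6\leq d\leq n-6$. Hence $\varepsilon>0$.

Summing the three contributions over $R=2^i$, we find
$$\int_{\ms^{n-1}}\int_1^\infty e^{u(r\theta)}\ud r\ud\theta=\int_{|x|>1}e^u|x|^{1-n}\ud x<\infty.$$
So almost every ray from the origin has finite $g$-length. This contradicts completeness.\qed

\vspace{1em}
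\noindent{\bf Proof of Corollary \ref{cor:four}.}
The function $r^2f(r\theta)$ is non-decreasing in $r$, so $f\geq c|x|^{-2}$ for $|x|\geq1$. By Theorem \ref{thm:finite}, a complete conformal metric with $Q_g=f$ would have finite total Q-curvature. This is excluded by \cite[Theorem 1.5]{Li26}, as stated in the introduction.\qed

\vspace{1em}
\noindent{\bf Proof of Theorem \ref{thm:rate}.}
Suppose that $g=e^{2u}|dx|^2$ is complete and $Q_g=f$. If $n=2$, the total curvature is finite by Theorem \ref{thm:CV}. If $4\mid n$, it is finite by Theorem \ref{thm:finite}, because $\frac12<\frac{n-4}{n-2}$ for $n\geq8$. So (2) follows from (1).

To prove (1), assume that $fe^{nu}\in L^1$. Then $\int_{B_R}e^{nu}\ud x\leq CR^{1/2}$ for $R\geq1$. By Theorem \ref{thm:entropy}, $g$ is normal and $\beta(g)\leq1$. Put $w(t)=\bar u(e^t)+t$. Lemma \ref{lem:mean} and Jensen's inequality on spheres give constants $c,C_1>0$ and $t_0$ such that
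$$w'(t)\geq c\int_t^\infty q(e^s)e^{nw(s)}\ud s-C_1e^{-t}\quad\text{for }t\geq t_0,$$
and $q(e^s)>0$ for $s\geq t_0$.

We finish with the argument of Atkinson's oscillation theorem \cite{At}. The function $W=w-C_1e^{-t}$ satisfies $W\leq w$, and hence
$$W'(t)\geq c\int_t^\infty q(e^s)e^{nW(s)}\ud s>0.$$
So $W$ is increasing, and therefore $W'(t)e^{-nW(t)}\geq c\int_t^\infty q(e^s)\ud s$. Integrating over $[t_0,\infty)$ gives
$$c\int_{t_0}^\infty(s-t_0)\,q(e^s)\ud s\leq\frac1ne^{-nW(t_0)}<\infty.$$
This contradicts \eqref{eq:integral}.\qed

\section{Sharpness of the decay rate and of the dimension restriction}\label{sec:sharp}

We first show that \eqref{eq:integral} cannot be weakened.

\begin{proposition}\label{prop:sharp}
Let $n\geq2$ be even, and let $q$ be positive and continuous on $[1,\infty)$ with $\int_1^\infty q(r)\frac{\log r}r\ud r<\infty$. Then there is a complete conformal metric on $\mr^n$ with finite total Q-curvature such that $Q_g(x)\geq q(|x|)$ for $|x|\gg1$.
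\end{proposition}

\begin{proof}
Choose a smooth positive radial function $\varphi$ which is comparable to $|x|^{-n}q(|x|)$ on $|x|\geq1$ and satisfies $c_n\int\varphi=1$. Then $\varphi\log(2+|x|)\in L^1$. So $u=\Gamma_m*\varphi$ is smooth and radial, and $(-\Delta)^mu=\varphi$. The mean of $\log|x-y|$ over $|x|=r$ differs from $\log\max\{r,|y|\}$ by a bounded quantity. Hence, for $|x|\geq1$,
$$u(x)=-\log|x|-c_n\int_{|y|>|x|}\log\frac{|y|}{|x|}\,\varphi(y)\ud y+O(1)=-\log|x|+O(1).$$
Thus $e^{2u}|dx|^2$ is complete, and its Q-curvature $\varphi e^{-nu}$ is comparable to $q(|x|)$. Subtracting a large constant from $u$ gives the required metric.
\end{proof}

In the rest of this section, $n=2m$ with $m\geq3$ odd. We write
$$P=(-\Delta)^m=-\Delta^m,\qquad\cq[v]=e^{-nv}Pv.$$
We work in the inverted coordinate $y=x/|x|^2$, so the metric must be made complete at $y=0$. The following comparison will be used repeatedly:
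\begin{equation}\label{eq:compare}
\text{if }\tilde v\leq v\text{ and }P\tilde v\geq Pv>0\text{ at a point, then }\cq[\tilde v]\geq\cq[v]\text{ there.}
\end{equation}

The first lemma uses exponential weights of the kind familiar from Hopf's lemma. It relies on $m$ being odd.

\begin{lemma}\label{lem:weight}
Let $\Omega\subset\mr^n$ be bounded and open. Let $s,\psi$ be smooth near $\overline\Omega$, with $s>0$ in $\Omega$ and $s=0$ on $\partial\Omega$. Let $K\subset\overline\Omega$ be a compact set on which $s^2\nabla\psi+\nabla s\neq0$. Then there is $z\in C^\infty(\mr^n)$ with $z<0$ in $\Omega$, $z=0$ outside $\Omega$, and $Pz>0$ on $K\cap\Omega$.
\end{lemma}

\begin{proof}
Put $\Phi=\psi-1/s$ and $z=-e^{\lambda\Phi}$ in $\Omega$, where $\lambda\geq1$. The extension of $z$ by zero is smooth. On $K\cap\Omega$ we have $|\nabla\Phi|\geq cs^{-2}$, and hence
$$|\nabla^j\Phi|\leq Cs^{-j-1}\leq C|\nabla\Phi|^j\quad\text{for }1\leq j\leq n.$$
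Now $e^{-\lambda\Phi}\Delta^me^{\lambda\Phi}$ equals $\lambda^n|\nabla\Phi|^n$ plus contractions of $\lambda^i\nabla^{j_1}\Phi\otimes\dots\otimes\nabla^{j_i}\Phi$ with $i<n$ and $j_1+\dots+j_i=n$. Therefore
$$Pz=\Delta^me^{\lambda\Phi}\geq e^{\lambda\Phi}|\nabla\Phi|^n(\lambda^n-C\lambda^{n-1})>0$$
on $K\cap\Omega$ when $\lambda$ is large.
\end{proof}

If $w$ has compact support, then $Pw$ has total mass zero. The next lemma places all of the negative part of $Pw$ on a connected submanifold of codimension three, while keeping $w$ bounded.

\begin{lemma}\label{lem:sink}
There are an embedded submanifold $\Sigma\subset B_{1/2}$, diffeomorphic to $\ms^{n-3}$ and containing $0$, a constant $c>0$, and a bounded function $w\in C^\infty(\mr^n\setminus\Sigma)$ vanishing outside $B_1$, such that
$$w\leq0,\ \ Pw\geq0\quad\text{on }\mr^n\setminus\Sigma,\qquad w\leq-c,\ \ Pw\geq c\quad\text{on }\overline{B_{1/2}}\setminus\Sigma.$$
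\end{lemma}

\begin{proof}
Lemma \ref{lem:weight} with $\Omega=B_1$, $s=1-|y|^2$ and $\psi=0$ gives a smooth function $z$, negative in $B_1$ and zero outside, with $Pz>0$ for $\frac14\leq|y|<1$. Choose $h\in C_c^\infty(B_{1/2})$, $h\geq0$, such that $Pz+h>0$ in $B_1$.

By Riemann sums, the measure $h\ud y$ is a weak limit of finite positive combinations of point masses in $B_{1/2}$. Any finite subset of $B_{1/2}$ lies on an embedded $(n-3)$-sphere in $B_{1/2}$, because the diffeomorphisms of the ball act transitively on tuples of distinct points. Take such a sphere through the point masses and through $0$, and spread each mass uniformly over a small piece of that sphere. This gives embedded spheres $\Sigma_i\subset B_{1/2}$ containing $0$, and positive measures $\nu_i$ on $\Sigma_i$ with bounded densities, such that $\nu_i\to h\ud y$ weakly. Put
$$p_i=c_n\log|\cdot|*(\nu_i-h).$$
Each $p_i$ is locally bounded. It is smooth off $\Sigma_i$, and $Pp_i=h$ there. By weak convergence, $p_i\to0$ in $C^n(\overline{B_1}\setminus B_{3/4})$.

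We also claim that
\begin{equation}\label{eq:hartogs}
\limsup_{i\to\infty}\ \sup_{B_1}p_i\leq0.
\end{equation}
To see this, let $l_\epsilon(y)=\frac12\log(|y|^2+\epsilon^2)\geq\log|y|$. Since $\nu_i\geq0$, on $B_1$ we have
$$c_n^{-1}p_i\leq l_\epsilon*(\nu_i-h)+\|h\|_{L^\infty}\big\|l_\epsilon-\log|\cdot|\big\|_{L^1(B_2)}.$$
For fixed $\epsilon$, the first term tends to $0$ uniformly on $B_1$. The second tends to $0$ with $\epsilon$. This proves \eqref{eq:hartogs}.

Take $\chi\in C_c^\infty(B_{7/8})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{3/4}$. Set $\Sigma=\Sigma_i$ and $w=z+\chi p_i$, with $i$ large. By \eqref{eq:hartogs}, $w\leq-c$ on $\overline{B_{7/8}}\setminus\Sigma$. On $B_{3/4}\setminus\Sigma$ we have $Pw=Pz+h\geq c$. On $\overline{B_{7/8}}\setminus B_{3/4}$ we have $Pz\geq c$ and $P(\chi p_i)\to0$ uniformly, so $Pw>0$ there. Outside $B_{7/8}$ we have $w=z$.
\end{proof}

\begin{lemma}\label{lem:log}
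Let $\Sigma\subset\mr^n$ be a closed embedded submanifold of codimension three, compact and without boundary, and let $\rho=\operatorname{dist}(\cdot,\Sigma)$. Then, as $\rho\to0$,
$$P(-\log\rho)=(n-2)!\,\rho^{-n}+O(\rho^{1-n}).$$
\end{lemma}

\begin{proof}
For radial functions on $\mr^3\setminus\{0\}$ we have $\Delta^mh=\rho^{-1}(\rho h)^{(n)}$. Hence $\Delta^m\log\rho=(n-2)!\,\rho^{-n}$, which is the assertion for an affine subspace.

In general, fix $p\in\Sigma$. Use normal coordinates $\xi\in\mr^{n-3}$ on $\Sigma$ at $p$ and an orthonormal normal frame to obtain Fermi coordinates $(\xi,\zeta)$, in which $\rho=|\zeta|$. The Euclidean metric is the identity matrix at $(0,0)$. Therefore
$$\Delta^m=(\Delta_\xi+\Delta_\zeta)^m+\sum_{1\leq|\alpha|\leq n}a_\alpha\partial^\alpha,$$
where the $a_\alpha$ are smooth and $a_\alpha(0,0)=0$ for $|\alpha|=n$. Applied to $\log|\zeta|$ at a point $(0,\zeta)$, the last sum is $O(|\zeta|^{1-n})$. The estimate is uniform in $p$ by compactness.
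\end{proof}

We can now build one wall.

\begin{proposition}\label{prop:wall}
Let $r,\Lambda>0$, and let $v\in C^\infty(\mr^n)$ satisfy $\cq[v]>0$ for $|y|\geq r/2$. Then there are $\tilde r\in(0,r/2)$ and $\tilde v\in C^\infty(\mr^n)$ such that:
\begin{enumerate}
\item $\tilde v=v$ for $|y|\geq r$;
\item $\cq[\tilde v]\geq\cq[v]$ for $|y|\geq r/2$, and $\cq[\tilde v]\geq\Lambda$ for $\tilde r/2\leq|y|\leq r/2$;
\item every curve from $\partial B_r$ to $\partial B_{\tilde r}$ has length at least $1$ in the metric $e^{2\tilde v}|dy|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Dilate $\Sigma$ and $w$ from Lemma \ref{lem:sink} by the factor $r$, keeping the same names. Thus $0\in\Sigma\subset B_{r/2}$, the function $w$ vanishes outside $B_r$, and the strict bounds hold on $\overline{B_{r/2}}\setminus\Sigma$. Let $\rho=\operatorname{dist}(\cdot,\Sigma)$ and $T_\delta=\{\rho<\delta\}$. Fix $\delta_0$ such that $T_{2\delta_0}$ is a tubular neighborhood contained in $B_{r/2}$, and let $\pi:T_{2\delta_0}\to\Sigma$ be the nearest point projection.

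\emph{Step 1: putting $\Sigma$ at infinite distance.} Let $\ell\in C^\infty(\mr^n\setminus\Sigma)$ equal $-\log\rho$ on $T_{\delta_0}\setminus\Sigma$ and vanish outside $T_{2\delta_0}$. For $A>0$ put
$$V=v+Aw+\ell.$$
On $\overline{B_{r/2}}\setminus\Sigma$, Lemmas \ref{lem:sink} and \ref{lem:log} give
$$PV\geq\rho^{-n}+cA-C,\qquad e^{nV}\leq Ce^{-ncA}\rho^{-n},$$
with $c$ and $C$ independent of $A$. Fix $A$ so large that $\cq[V]\geq\Lambda$ on this set. For $|y|\geq r/2$ we have $V=v+Aw$, so $\cq[V]\geq\cq[v]$ by \eqref{eq:compare}.

Since $w$ is bounded, there is $c_1>0$ with $e^V\geq c_1/\rho$ on $T_{\delta_0}\setminus\Sigma$. Choose $\delta\in(0,\delta_0)$ with
\begin{equation}\label{eq:delta}
c_1\log(\delta_0/\delta)\geq1,
\end{equation}
and put $\tilde r=\delta/2$. Then $\tilde r<r/2$, and $\overline{B_{\tilde r}}\subset T_\delta$ because $0\in\Sigma$.

\emph{Step 2: filling in the tube.} Let $\widetilde V\in C^\infty(\mr^n)$ be any function equal to $V$ outside $T_{\delta/2}$. Since $\Sigma$ is diffeomorphic to $\ms^{n-3}$, it carries a smooth function $\psi_0$ with exactly two critical points. Composing with a diffeomorphism of $\Sigma$, we may place both of them in $\Sigma\cap B_{\tilde r/2}$.

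We apply Lemma \ref{lem:weight} with
$$\Omega=T_\delta,\qquad s=\delta^2-\rho^2,\qquad\psi=\psi_0\circ\pi,\qquad K=\overline{T_\delta}\setminus B_{\tilde r/2}.$$
To check its hypothesis, note that $\nabla s$ is tangent to the fibers of $\pi$, on which $\psi$ is constant. So $\nabla s\perp\nabla\psi$. Hence $s^2\nabla\psi+\nabla s$ can vanish only at points where $\rho=0$ and $d\psi_0=0$, and there are no such points in $K$. We obtain a smooth function $z$, negative in $T_\delta$ and zero outside, with $Pz>0$ on $T_\delta\setminus B_{\tilde r/2}$. Put
$$\tilde v=\widetilde V+A'z.$$

On the compact set $\overline{T_{\delta/2}}\setminus B_{\tilde r/2}$ we have $z<0$ and $Pz>0$. So $\cq[\tilde v]\geq\Lambda$ there once $A'$ is large. At all other points outside $B_{\tilde r/2}$ we have $\tilde v\leq V$ and $P\tilde v\geq PV>0$, so $\cq[\tilde v]\geq\cq[V]$ by \eqref{eq:compare}. Together with Step 1, this proves (2). Property (1) holds because all the modifications are supported in $\overline{B_r}$ and vanish on $\partial B_r$.

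Finally, a curve from $\partial B_r$ to $\partial B_{\tilde r}$ starts where $\rho>\delta_0$ and ends where $\rho<\delta$. It therefore contains an arc in $\{\delta\leq\rho\leq\delta_0\}$ along which $\rho$ goes from $\delta_0$ to $\delta$. On this arc $\tilde v=V$, so its length is at least $\int_\delta^{\delta_0}c_1\rho^{-1}\ud\rho\geq1$ by \eqref{eq:delta}. This proves (3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:example}.}
Start with $r_0=1/R_0$ and $v_0=\log\frac2{1+|y|^2}$, for which $\cq[v_0]=(n-1)!$. Given $(v_j,r_j)$, apply Proposition \ref{prop:wall} with $\Lambda=(n-1)!+j$ to obtain $(v_{j+1},r_{j+1})$. Property (2) allows the induction to continue, and $r_j\to0$.

By (1), $v_i=v_j$ on $|y|\geq r_j$ for all $i\geq j$. So the sequence is eventually constant near each point of $\mr^n\setminus\{0\}$, and it defines a smooth function $v_\infty$ there. By (2), $\cq[v_\infty]\geq(n-1)!$ everywhere, and
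$$\cq[v_\infty]\geq(n-1)!+j\quad\text{for }r_{j+1}/2\leq|y|\leq r_j/2.$$
By (3), a curve crossing the annulus $r_{j+1}\leq|y|\leq r_j$ has length at least $1$ in the metric $e^{2v_\infty}|dy|^2$. Hence every curve tending to $y=0$ has infinite length.

Now set
$$u(x)=v_\infty(x/|x|^2)-2\log|x|,$$
so that $g=e^{2u}|dx|^2$ is the pull-back of $e^{2v_\infty}|dy|^2$ under the inversion. For $0<|x|\leq R_0$ we have $u=\log\frac2{1+|x|^2}$. So $u$ extends smoothly to $\mr^n$, and $g$ is complete. For $x\neq0$ we have $P\log|x|=0$ and the Kelvin identity
$$P\big[v_\infty(x/|x|^2)\big]=|x|^{-2n}(Pv_\infty)(x/|x|^2).$$
Therefore $Q_g(x)=\cq[v_\infty](x/|x|^2)$, and $Q_g$ has the stated properties.\qed

\vspace{1em}
\noindent{\bf Proof of Theorem \ref{thm:main}.}
A function with $f\geq1$ near infinity satisfies the hypotheses of Theorem \ref{thm:rate}. Part (2) of that theorem excludes $n=2$ and $4\mid n$. Theorem \ref{thm:example} provides a metric in every other even dimension.\qed

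\vspace{1em}
Our construction bounds $Q_g$ from below but does not prescribe it. We also do not know whether the restriction on $\sigma$ in Theorem \ref{thm:finite} is necessary. This leaves two questions.

\begin{question}
For $n=6,10,14,\dots$, is there a complete conformal metric on $\mr^n$ with constant positive Q-curvature?
\end{question}

\begin{question}
For $n=8,12,16,\dots$, does Theorem \ref{thm:finite} hold for every $\sigma\geq0$?
\end{question}

\end{document}
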